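\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\O{\mathcal{O}}
\def\X{\mathcal{X}}
\def\RR{\mathcal{R}}
\def\EE{\mathcal{E}}
\def\GL{\mathrm{GL}}
\def\Mat{\mathrm{Mat}}
\def\Sym{\mathrm{Sym}}
\def\Ten{\mathrm{Ten}}
\def\Ev{\mathrm{Ev}}
\def\Hom{\mathrm{Hom}}
\def\supp{\mathrm{supp}\,}
\def\dens{\mathrm{dens}}
\def\id{\mathrm{id}}

\begin{document}

\title[Ergodic measures on infinite tensors]{Ergodic measures on spaces of infinite tensors over arbitrary non-Archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any non-Archimedean local field, with ring of integers $\O$. We classify the ergodic probability measures for the actions of $\GL(\infty,\O)$ and its powers on infinite tensors of any order over $F$. The orbit of every bounded tensor equidistributes, and taking supports is a homeomorphism from the ergodic measures onto the compact orbit closures. For covariant tensors, the ergodic measures are explicit linear images of the Haar measure on a compact nilpotent group. In order two, we remove the non-dyadic assumption from the Bufetov--Qiu classification on symmetric matrices, characteristic two included.
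\end{abstract}

\maketitle

\section{Introduction}

The ergodic measures for a linear action of an infinite-dimensional classical group can sometimes be listed completely. The standard example is the description of unitarily invariant measures on infinite Hermitian matrices by Pickrell \cite{Pi} and by Olshanski and Vershik \cite{OV}. Bufetov and Qiu \cite{BQ} found non-Archimedean counterparts. They classified the ergodic measures on infinite matrices under two-sided multiplication by $\GL(\infty,\O)$ and, when the residue characteristic is odd, on infinite symmetric matrices under congruence. Qiu \cite{Qiu} treated skew-symmetric matrices over fields of characteristic different from two. Van Peski \cite{VP} recovered the two-sided classification from the boundary of a Hall--Littlewood branching graph.

These results rest on normal forms for a single matrix. Over a dyadic field a symmetric matrix need not be diagonalizable by integral congruence, and for tensors of higher order no comparable normal form is available. We use a different method, which needs no assumption on the field or on the order. It gives:
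\begin{itemize}
\item[(i)] a classification by orbit closures, for all tensor spaces;
\item[(ii)] an explicit list of random tensors realizing the ergodic measures;
\item[(iii)] a classification on symmetric matrices over every local field, with the exact equivalence relation on the parameters.
\end{itemize}

Throughout, $F$ is a non-discrete locally compact non-Archimedean field, $\O$ is its ring of integers, $\varpi$ is a uniformizer, and $p$ is the residue characteristic. We write $\GL(\infty,\O)=\bigcup_n\GL(n,\O)$.

\subsection{Ergodic measures and orbit closures}
Fix $b\ge1$ and put $K(n)=\GL(n,\O)^b$ and $K=\bigcup_nK(n)$. A \emph{tensor space} $\X$ is a finite product of spaces $F^{\N^j}$, $j\ge1$, in which each index carries a label $(\alpha,+)$ or $(\alpha,-)$ with $1\le\alpha\le b$. An element $(g_1,\dots,g_b)\in K$ acts by $g_\alpha$ on the indices labelled $(\alpha,+)$ and by $(g_\alpha^\top)^{-1}$ on those labelled $(\alpha,-)$. Examples are the actions $g_1Mg_2^{-1}$, $gMg^\top$ and $gMg^{-1}$ on matrices or on tuples of matrices.

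We give $\X$ the product topology and the set $\mathcal P_{\mathrm{erg}}(\X)$ of ergodic invariant probability measures the weak topology. Let $\|f\|$ be the supremum of the absolute values of the entries of $f\in\X$. The orbit closure $\overline{Kf}$ is compact exactly when $f$ is \emph{bounded}, that is, $\|f\|<\infty$. The \emph{orbital measure} $m_n(f)$ is the law of $gf$ for a Haar random $g\in K(n)$.

\begin{thm}\label{thmA}
Let $\X$ be a tensor space.
\begin{itemize}
\item[(i)] For every bounded $f\in\X$, the measures $m_n(f)$ converge weakly to an ergodic measure $\mu_f$ with support $\overline{Kf}$. For unbounded $f$, no subsequence converges.
\item[(ii)] Every ergodic measure is of the form $\mu_f$, and $\mu_f=\mu_{f'}$ if and only if $\overline{Kf}=\overline{Kf'}$.
\item[(iii)] The map $\mu\mapsto\supp\mu$ is a homeomorphism from $\mathcal P_{\mathrm{erg}}(\X)$ onto the space of compact orbit closures with the Hausdorff topology.
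\end{itemize}
\end{thm}

The theorem passes at once to closed invariant subspaces, such as those of symmetric or alternating tensors. Note that (i) concerns every bounded point, as in Ratner's theorems on unipotent flows.

\subsection{The list of ergodic measures}
Let $\Ten_j=F^{\N^j}$, where $b=1$ and all labels are $+$. We call products of these spaces \emph{covariant}.

Let $X_t^{(a)}$, $t,a\in\N$, be independent Haar random vectors in $\O^\N$. We call $t$ the time and $a$ the colour. A \emph{pattern} of order $j$ is a pair $w=(\pi,\mathbf a)$, where $\pi$ maps $\{1,\dots,j\}$ onto some $\{1,\dots,l\}$ and $\mathbf a\in\N^j$. A tuple $\mathbf t\in\N^j$ has \emph{type} $\pi$ if $t_i<t_{i'}$ holds exactly when $\pi(i)<\pi(i')$. Consider the iterated sums
\[
S_w^{(n)}=\sum_{\mathbf t\in\{1,\dots,n\}^j\text{ of type }\pi}X_{t_1}^{(a_1)}\otimes\dots\otimes X_{t_j}^{(a_j)}.
\]
Fix $d$. As $n\to\infty$, the family of all $S_w^{(n)}$ of order at most $d$ converges in law to a Haar random element $(S_w)$ of a compact nilpotent group (Proposition \ref{walk}).

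\begin{defn}
Let $j\le d$. For a family $c=(c_w)$ in $F$, indexed by the patterns of order $j$ and tending to $0$, set
\[
M_c=\sum_w c_wS_w\in\Ten_j.
\]
Next, take independent Haar random tensors in the groups $\O^{\N^i}$, countably many for each $1\le i\le d$. A \emph{monomial} is a tensor product of some of them, repetitions allowed, followed by a permutation of the indices. A \emph{Haar series} of order $j$ is a series $\sum_\nu c_\nu Y_\nu$, where the $Y_\nu$ are monomials of order $j$ and $c_\nu\to0$ in $F$.
\end{defn}

\begin{thm}\label{thmB}
Let $\X=\Ten_{d_1}\times\dots\times\Ten_{d_s}$ and $d=\max d_i$.
\begin{itemize}
\item[(i)] The ergodic measures on $\X$ are exactly the laws of the tuples $(M_{c^1},\dots,M_{c^s})$ of orders $d_1,\dots,d_s$.
\item[(ii)] If $p>d$, they are exactly the laws of the tuples of Haar series of these orders.
\end{itemize}
\end{thm}

The ergodic measures on the remaining tensor spaces are obtained from this list by conditioning; see Remark \ref{mixed}.

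\begin{rem}
The coefficients $c$ are not unique. Theorem \ref{thmA} and Proposition \ref{modellaw} say when two families give the same measure, but we give no normal form for $c$. By Lemma \ref{fitting}, such a normal form would include a classification of all finite tensors of order $d$ under $\GL(n,\O)$.
\end{rem}

\subsection{Classification of ergodic measures on $\Sym(\N,F)$}
Let $\Ev$ denote the integral symmetric matrices with diagonal in $2\O$. These are the matrices $z+z^\top$ with $z$ integral. Let $\Omega$ be the set of pairs $(k,B)$ with $k\in\Z\cup\{-\infty\}$ and $B\in\Sym(\N,F)$, where $B$ has finitely many non-zero entries if $k\in\Z$, and has entries tending to $0$ if $k=-\infty$. We put $\varpi^\infty=0$.

\begin{defn}
For $(k,B)\in\Omega$, let $\nu_{k,B}$ be the law of
\[
X^\top BX+\varpi^{-k}(Z+Z^\top),
\]
where $X$ and $Z$ are independent Haar random elements of $\Mat(\N,\O)$.
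\end{defn}

\begin{thm}\label{thmC}
For every $F$, the ergodic measures on $\Sym(\N,F)$ are exactly the measures $\nu_{k,B}$, and $B$ may be chosen block diagonal with blocks of size at most two. Moreover, $\nu_{k,B}=\nu_{k',B'}$ if and only if $k=k'$ and
\begin{itemize}
\item for $k\in\Z$: $\ g^\top Bg-B'\in\varpi^{-k}\Ev$ for some $g\in\GL(\infty,\O)$;
\item for $k=-\infty$: $\ \inf_{g\in\GL(\infty,\O)}\|g^\top Bg-B'\|=0$.
\end{itemize}
\end{thm}

The topology on this set of measures is given by Theorem \ref{thmA}(iii). For odd $p$, the matrix $Z+Z^\top$ is Haar distributed on $\Sym(\N,\O)$ and $B$ can be diagonalized, which gives the list of \cite{BQ}. For $p=2$ that list is incomplete. For example, it misses the law of $Z+Z^\top$, whose diagonal entries are never units while its other entries can be.

\subsection{An outline of the argument}
Like \cite{BQ,OV}, we start from Vershik's ergodic method \cite{Ve}, but we compute no orbital integrals.

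\emph{1) Convergence.} The orbital measure of a cylinder is a ratio of densities of fibres of polynomial maps. Such densities converge, and they are either zero or uniformly positive. Both facts are of a familiar kind (compare \cite{Wa} and \cite{AM}), and we include short proofs.

\emph{2) Uniqueness and ergodicity.} Since convergence holds at every point, Baire's theorem shows that the limit depends only on the orbit closure. Ergodicity then follows from the independence of diagonal blocks, our substitute for the multiplicativity used in \cite{BQ,OV}.

\emph{3) Completeness of the list.} Modulo a subgroup that preserves its orbit closure, a tensor is determined by its contractions with fixed vectors. These have lower order, and Ramsey's theorem closes the induction.

Step 3 adapts the shift argument of Draisma \cite{Dr}, which Blatter, Draisma and Rupniewski \cite{BDR} used for restriction-closed tensor properties over finite fields. Its key lemma is a topological relative of the theorem that a biased polynomial is a function of a few of its derivatives \cite{GT,KL}. Theorem \ref{thmB}(ii) is a measure-theoretic analogue of the unirationality theorem in \cite{BDES}. Iterated sums and their group law are taken from the theory of signatures \cite{DET}. A related probabilistic result is the nilspace representation of affine-exchangeable measures over $\mathbb F_2$ in \cite{CGS}.

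\subsection{Organization of the paper}
In \S\ref{s2} we fix notation and prove two lemmas on polynomial maps. Theorem \ref{thmA} is proved in \S\S\ref{s3}--\ref{s4}, Theorem \ref{thmB} in \S\S\ref{s5}--\ref{s6}, and Theorem \ref{thmC} in \S\ref{s7}.

\section{Preliminaries}\label{s2}

\subsection{Corners and cylinders}
Let $d$ be the largest order occurring in $\X$. The \emph{$r$-corner} $f|_r$ consists of the entries of $f$ with all indices at most $r$. A \emph{cylinder} of size $(r,m)$ is a set
\[
\{h\in\X:\ h|_r\equiv c\bmod\varpi^m\}.
\]
Cylinders are open and closed, and they form a base of the topology. On the compact set $\X_0=\{\|f\|\le1\}$, weak convergence of measures is convergence on cylinders. Scalars commute with $K$, so bounded sets may be rescaled into $\X_0$.

Permutation matrices, taken equal in all $b$ factors, act by relabelling indices. In particular, any entry can be moved into the $d$-corner.

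We use two classical results.

\begin{thm}[Vershik \cite{Ve}]\label{vershik}
If $\mu$ is ergodic, then $m_n(f)$ converges weakly to $\mu$ for $\mu$-almost every $f$.
\end{thm}

\begin{thm}[Ellis \cite{El}]\label{ellis}
Let a group act by homeomorphisms on a compact metric space. Suppose that the action is distal, that is, $\inf_g\mathrm{dist}(gx,gy)>0$ whenever $x\ne y$. Then every orbit closure is minimal.
\end{thm}

\subsection{Polynomial maps}
For a map $P$ between abelian groups, put $\Delta_xP(y)=P(y+x)-P(y)$. We say that $P$ has \emph{degree at most $d$} if all its $(d+1)$-fold differences vanish.

\begin{lem}\label{conv}
Let $\Gamma$ be the union of finite abelian groups $\Gamma_1\subset\Gamma_2\subset\cdots$. Let $A$ be a finite abelian group and let $P:\Gamma\to A$ have degree at most $d$. Then the density in $\Gamma_n$ of each fibre of $P$ converges as $n\to\infty$.
\end{lem}

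\begin{proof}
By Fourier inversion, it suffices to show that $\beta_n(P)=\E_{x\in\Gamma_n}e^{2\pi iP(x)}$ converges for every $P:\Gamma\to\mathbb R/\Z$ of degree at most $d$. Let $v_d(N)$ be the supremum of
\[
\sum_{i=1}^N|\beta_{n_i}(P)-\beta_{n_{i-1}}(P)|
\]
over all such $P$ and all $n_0\le\dots\le n_N$. A divergent sequence $\beta_n(P)$ would make $v_d(N)$ grow linearly. So it is enough to prove $v_d(N)=o(N)$, which we do by induction on $d$. Clearly $v_0=0$.

For $m\le n$, translation invariance gives
\[
\beta_n(P)\overline{\beta_m(P)}=\E_{x\in\Gamma_n}\beta_m(\Delta_xP).
\]
Fix $\varepsilon>0$. Let $j$ be the last index with $|\beta_{n_j}(P)|\ge\varepsilon$, or $j=0$ if there is none. By the identity with $n=n_j$, the terms with $i\le j$ sum to at most $v_{d-1}(N)/\varepsilon$. The next term is at most $2$, and each later term is at most $2\varepsilon$. Hence
\[
v_d(N)\le v_{d-1}(N)/\varepsilon+2+2\varepsilon N,
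\]
and $\varepsilon$ is arbitrary.
\end{proof}

\begin{lem}\label{dens}
Let $\Gamma$ and $A$ be finite abelian groups and let $P:\Gamma\to A$ have degree at most $d$. Every non-empty fibre of $P$ has density at least some $\delta>0$ depending only on $d$ and $|A|$.
\end{lem}

\begin{proof}
Fix $x_0\in\Gamma$ and put $M=d!\,|A|$. For $x_1,\dots,x_D\in\Gamma$ and $I\subset\{1,\dots,D\}$ we have
\[
P\Big(x_0+\sum_{i\in I}x_i\Big)-P(x_0)=\sum_{J\subset I,\ 1\le|J|\le d}a_J,\qquad a_J=\Big(\prod_{i\in J}\Delta_{x_i}\Big)P(x_0).
\]
By Ramsey's theorem, for a suitable $D=D(d,|A|)$ there is always a set $I$ of size $M$ within which $a_J$ depends only on $|J|$. Since $|A|$ divides $\binom Mj$ for $1\le j\le d$, the sum vanishes for this $I$.

Now choose $x_1,\dots,x_D$ independently and uniformly. Each of the $2^D-1$ points $x_0+\sum_{i\in I}x_i$ with $I\neq\emptyset$ is uniformly distributed, and at least one lies in the fibre through $x_0$. So $\delta=2^{-D}$ works.
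\end{proof}

\section{Convergence of orbital measures}\label{s3}

\begin{prop}\label{orb}
For all $r,m$ there is $\delta=\delta(\X,r,m)>0$ with the following property. If $f\in\X_0$ and $C$ is a cylinder of size $(r,m)$, then $m_n(f)(C)$ converges, and $m_n(f)(C)\ge\delta$ whenever $n\ge r$ and $K(n)f$ meets $C$.
\end{prop}

\begin{proof}
Let $R=\O/\varpi^m\O$. Let $\Gamma_n$ be the group of families $\xi=(x_\alpha,y_\alpha)_{\alpha\le b}$ of $r\times n$ matrices over $R$, embedded in $\Gamma_{n+1}$ by adding zero columns. Put $Q(\xi)=(x_\alpha y_\alpha^\top)_{\alpha}$, and call $\xi$ a \emph{frame} if $Q(\xi)=1$, the tuple of identity matrices.

For $g\in K(n)$, the first $r$ rows of the matrices $g_\alpha$ and $(g_\alpha^\top)^{-1}$ give a frame $\xi(g)$. Every frame arises in this way. Indeed, if $xy^\top=1$, then $R^n$ is the direct sum of the row space of $x$ and of $\{v:vy^\top=0\}$. The latter is free because $R$ is local. Append a basis of it to the rows of $x$ and lift the result to $\GL(n,\O)$. The map $g\mapsto\xi(g)$ is equivariant for right multiplication, so $\xi(g)$ is a uniformly distributed frame when $g$ is Haar random.

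The corner $(gf)|_r\bmod\varpi^m$ equals $P_f(\xi(g))$, where $P_f$ is the map on $\bigcup_n\Gamma_n$ that contracts each index of $f$ with the appropriate $x_\alpha$ or $y_\alpha$. It has degree at most $d$, and takes values in a finite group independent of $f$ and $n$. If $C$ is given by the corner $c$, then
\begin{equation}\label{ratio}
m_n(f)(C)=\frac{\dens_{\Gamma_n}\{P_f=c,\ Q=1\}}{\dens_{\Gamma_n}\{Q=1\}}.
\end{equation}
Numerator and denominator converge by Lemma \ref{conv}. By Lemma \ref{dens}, the denominator is bounded away from zero, and the numerator is either zero or at least $\delta$.
\end{proof}

Thus for every bounded $f$ the measures $m_n(f)$ have a weak limit $\mu_f$. It is invariant, its support is $\overline{Kf}$, and
\begin{equation}\label{gap}
\mu_f(C)\in\{0\}\cup[\delta(\X,r,m),1]
\end{equation}
for $f\in\X_0$ and every cylinder $C$ of size $(r,m)$.

Let $\delta_0=\delta(\X,d,1)$, let $f\in\X$ be arbitrary, and let $n\ge d$. A permutation moves a largest entry of $f|_n$ into the $d$-corner. Applying the proposition to $f|_n$, rescaled and extended by zero, we get
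\begin{equation}\label{norm}
m_n(f)\{h:\|h|_d\|=\|f|_n\|\}\ge\delta_0.
\end{equation}
For bounded $f$ it follows that
\begin{equation}\label{norm2}
\mu_f\{h:\|h|_d\|=\|f\|\}\ge\delta_0.
\end{equation}

Call a probability measure on $\X$ \emph{dissociated} if, for every $r$, the diagonal blocks with indices in $[1,r]$ and in $[r+1,2r]$ are independent.

\begin{prop}\label{diss}
For every bounded $f$, the measure $\mu_f$ is dissociated.
\end{prop}

\begin{proof}
Assume $f\in\X_0$ and work modulo $\varpi^m$. A frame with $2r$ rows is a pair $\xi,\xi'\in\Gamma_n$ of frames with $r$ rows such that
\[
W(\xi,\xi'):=(x_\alpha y_\alpha'^\top,\ x'_\alpha y_\alpha^\top)_\alpha=0.
\]
The two blocks are $P_f(\xi)$ and $P_f(\xi')$. The map $W$ takes values in $H=\Mat(r,R)^{2b}$. It is the sum over the $n$ columns of one biadditive map, whose values generate $H$.

Let $\psi$ be a non-trivial character of $H$. The elements $\xi$ with $\psi(W(\xi,\cdot))\equiv1$ form a subgroup of index at least $2^n$. For functions $u,u'$ on $\Gamma_n$ bounded by $1$, the Cauchy--Schwarz inequality gives
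\[
\big|\E\,u(\xi)u'(\xi')\psi(W(\xi,\xi'))\big|^2\le\E_{\xi'}\big|\E_\xi\,u(\xi)\psi(W(\xi,\xi'))\big|^2\le2^{-n}.
\]
Summing over all characters, we obtain
\[
\E\,u(\xi)u'(\xi')1_{\{W=0\}}=|H|^{-1}\,\E u\,\E u'+O(2^{-n/2}).
\]
Apply this to the indicators of $\{P_f=c,\ Q=1\}$ and $\{P_f=c',\ Q=1\}$, and then with both functions equal to the indicator of $\{Q=1\}$. Dividing and using \eqref{ratio} gives independence in the limit.
\end{proof}

\section{Ergodicity and uniqueness of parametrization}\label{s4}

\begin{lem}\label{baire}
If $f,f'$ are bounded and $\overline{Kf}=\overline{Kf'}$, then $\mu_f=\mu_{f'}$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the common orbit closure. Fix a cylinder $C$ and $\varepsilon>0$, and put
\[
U_N=\{h\in\Sigma:\ |m_n(h)(C)-\mu_f(C)|<\varepsilon\text{ for some }n\ge N\}.
\]
This set is open in $\Sigma$, since $h\mapsto m_n(h)(C)$ is continuous. It contains $Kf$, since $m_n(gf)=m_n(f)$ for large $n$. So it is dense. The same holds for the sets $U'_N$ defined with $f'$.

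By Baire's theorem, some $h$ belongs to all $U_N$ and all $U'_N$. The sequence $m_n(h)(C)$ converges, so $|\mu_f(C)-\mu_{f'}(C)|\le2\varepsilon$.
\end{proof}

\begin{lem}\label{erg}
Let $\mu$ be an invariant dissociated probability measure with compact support $\Sigma$. Then $\mu$ is ergodic, $\Sigma$ is an orbit closure, and $\mu=\mu_h$ for every $h$ with $\overline{Kh}=\Sigma$.
\end{lem}

\begin{proof}
By invariance under permutations, the consecutive diagonal blocks of size $r$ are identically distributed and pairwise independent. Let $C$ be a cylinder of size $(r,m)$ with $\mu(C)>0$. By Chebyshev's inequality, almost every $h$ has a block satisfying the congruence that defines $C$, and then $Kh$ meets $C$. There are countably many cylinders, so $\overline{Kh}=\Sigma$ almost surely.

By Lemma \ref{baire}, all $h$ with $\overline{Kh}=\Sigma$ give the same measure $\mu_h=\nu$. For an invariant Borel set $E$ and a cylinder $C$,
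\[
\mu(E\cap C)=\int_Em_n(h)(C)\,d\mu(h)\longrightarrow\mu(E)\nu(C).
\]
Taking $E=\X$ gives $\nu=\mu$. Hence every invariant set is independent of all Borel sets, and in particular of itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For bounded $f$, part (i) follows from Propositions \ref{orb} and \ref{diss} and Lemma \ref{erg}. For unbounded $f$, inequality \eqref{norm} shows that no subsequence is tight. Part (ii) follows from (i), Theorem \ref{vershik} and Lemma \ref{baire}. So the map in (iii) is a bijection.

Put $\Sigma_j=\overline{Kf_j}$ and $\Sigma=\overline{Kf}$. For compact subsets of $\X_0$, Hausdorff convergence $\Sigma_j\to\Sigma$ means that each cylinder meets $\Sigma_j$, for large $j$, exactly when it meets $\Sigma$.

Suppose that $\mu_{f_j}\to\mu_f$. Tightness and \eqref{norm2} give $\sup_j\|f_j\|<\infty$, so we may rescale everything into $\X_0$. Then \eqref{gap} gives $\Sigma_j\to\Sigma$.

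Conversely, suppose that $\Sigma_j\to\Sigma$. The $d$-corners of the elements of the sets $\Sigma_j$ are uniformly bounded. By invariance so are all their entries, and we may again work in $\X_0$. Any weak limit point of $(\mu_{f_j})$ is invariant and dissociated, and has support $\Sigma$ by \eqref{gap}. By Lemma \ref{erg} it equals $\mu_f$.
\end{proof}

\section{Construction of ergodic measures}\label{s5}

From now on $\X$ is covariant, and all modules are free $\O$-modules of at most countable rank. We view $f\in\X$ as a tuple of multilinear forms on the module $V=\O^{(\N)}$ of finitely supported sequences. For a linear map $x:W\to V$, let $x^*f$ be the pull-back of $f$ to $W$.

For a bounded tuple of forms $f$ on any module $V$, define its set of \emph{restrictions}
\[
\RR_f(W)=\overline{\{x^*f:\ x\in\Hom(W,V)\}},
\]
the closure being taken for pointwise convergence. These sets are compact, stable under pull-back, and determined by the sets $\RR_f(\O^r)$. If $h\in\RR_f(W)$, then $\RR_h\subset\RR_f$. For direct sums of forms, $\RR_{f\oplus f'}=\RR_f+\RR_{f'}$.

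\begin{lem}\label{sample}
Let $f\in\X$ be bounded and let $x$ be Haar random in $\Hom(\O^r,\O^n)$. As $n\to\infty$, the law of $x^*f$ tends to the law of the $r$-corner under $\mu_f$, and this law has support $\RR_f(\O^r)$. In particular, $\mu_f=\mu_{f'}$ if and only if $\RR_f=\RR_{f'}$.
\end{lem}

\begin{proof}
The first $r$ rows of a Haar element of $\GL(n,\O)$ form a Haar random $r\times n$ matrix conditioned to have rank $r$ modulo $\varpi$. The conditioning event has probability tending to $1$, which gives the convergence. The support is identified by Lemma \ref{dens}, applied to $x\mapsto x^*f$ modulo powers of $\varpi$. The last assertion follows from Theorem \ref{thmA}(ii), since a compact set is determined by its sets of corners.
\end{proof}

\begin{rem}\label{mixed}
Let $f$ be an integral element of an arbitrary tensor space. The pair $(P_f,Q)$ in \eqref{ratio} is the pull-back of a covariant tuple $\tilde f$ on the direct sum of $2b$ copies of $V$, made of $f$ and the $b$ standard pairings. So the law of the $r$-corner of $\mu_f$ modulo $\varpi^m$ is obtained from that of $\mu_{\tilde f}$ by conditioning the pairings to equal the identity. The conditioning event has positive probability, and $\mu_{\tilde f}$ is described by Theorem \ref{thmB}.
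\end{rem}

\begin{prop}\label{walk}
The family $S^{(n)}=(S_w^{(n)})$, indexed by the patterns of order at most $d$, converges in law to the Haar measure of a compact nilpotent group.
\end{prop}

\begin{proof}
Let $w=(\pi,\mathbf a)$, where $\pi$ takes $l$ values. For $0\le i\le l$, let $w_{\le i}$ and $w_{>i}$ be the patterns induced on the positions where $\pi\le i$ and $\pi>i$. Consider all families $s=(s_w)$, where $s_w$ is an integral tensor of the same order as $w$ and $s_\emptyset=1$. Define
\[
(ss')_w=\sum_{i=0}^ls_{w_{\le i}}\otimes s'_{w_{>i}},
\]
with the tensor indices returned to their original positions. This product is associative, since both ways of bracketing a triple product sum over the splittings of $w$ into three parts. The families have the form $1+u$, with $u$ in an algebra in which all products of $d+1$ elements vanish. They therefore form a profinite nilpotent group.

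By its definition, $S^{(n)}$ is a product of $n$ independent copies of $S^{(1)}$, and the identity lies in the support of $S^{(1)}$. In each finite quotient we get an aperiodic random walk on the subgroup generated by the support. So the law of $S^{(n)}$ tends to the Haar measure of the closed subgroup generated by that support.
\end{proof}

Let $L$ be the module with basis $e_{t,a}$, $t,a\in\N$. To a coefficient family $c$ of order $j$ we attach the form
\[
\phi_c(e_{t_1,a_1},\dots,e_{t_j,a_j})=c_{(\pi,\mathbf a)},\qquad\pi\text{ the type of }\mathbf t.
\]
We use the same notation for tuples. To view $\phi_c$ as an element of $\X$, enumerate the basis so that the sets $\{e_{t,a}:t,a\le n\}$ are initial segments.

\begin{prop}\label{modellaw}
The law of $M_c$ is $\mu_{\phi_c}$. In particular, it is ergodic.
\end{prop}

\begin{proof}
Let $x:\O^r\to L$ send the $i$-th basis vector to $\sum_{t,a\le n}(X_t^{(a)})_i\,e_{t,a}$. Since $c\to0$, the $r$-corner of $\sum_wc_wS_w^{(n)}$ differs from $x^*\phi_c$ by an error tending to $0$ uniformly. Also, $s\mapsto\sum_wc_ws_w$ is continuous. Apply Proposition \ref{walk} and Lemma \ref{sample}.
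\end{proof}

\section{Completeness of the list}\label{s6}

For the induction we allow countably many components. Fix a finite or countable list of orders $d_i\in\{1,\dots,d\}$. Let $T(W)$ be the compact metrizable group of tuples $(f_i)$, where $f_i$ is an $\O$-valued $d_i$-linear form on $W$. Let $T_m(W)$ be the subgroup where $f_i\equiv0\bmod\varpi^m$ for all $i\le m$.

Let $\rho_r$ be the projection of $L$ that kills the colours larger than $r$. We call $\phi\in T(L)$ a \emph{model} if:
\begin{itemize}
\item[(M1)] the entries of each component depend only on the type of $\mathbf t$ and on $\mathbf a$;
\item[(M2)] for every $m$, we have $\phi-\rho_r^*\phi\in T_m(L)$ for all large $r$.
\end{itemize}
For a finite list of orders, the models are exactly the $\phi_c$ with integral $c$. A model is \emph{symmetric} if it is invariant under all permutations of the times.

\begin{prop}\label{model}
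For every $f\in T(V)$ there is a model $\phi$ with $\RR_\phi=\RR_f$. If $p>d$, it can be chosen symmetric.
\end{prop}

\subsection{Reduction to lower order}
A \emph{subfunctor} $H$ is a family of closed subgroups $H(W)\subset T(W)$ that is stable under pull-back. Subfunctors are \emph{local} in the following sense. Fix a basis of $W$, and let $\mathrm{pr}_J$ be the projection onto the span of a subset $J$ of it. Every $u\in T(W)$ satisfies
\begin{equation}\label{local}
u=\sum_{|I|\le d}\ \sum_{J\subset I}(-1)^{|I\setminus J|}\,\mathrm{pr}_J^*u,
\end{equation}
because the inner sum retains exactly the entries whose set of indices is $I$. Hence $u\in H(W)$ as soon as its restrictions to all spans of at most $d$ basis vectors lie in $H$. Also, $H(W)$ is topologically generated by pull-backs of elements of $H(\O^d)$.

Fix $f\in T(V)$. Let $\partial f$ be the countable tuple of all forms obtained from a component of $f$ by inserting basis vectors of $V$ into a non-empty proper subset of its slots. These forms have order less than $d$. Let $T'$ and $T'_m$ be the corresponding groups, and put
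\[
\EE(W)=\RR_{(\partial f,f)}(W)\subset T'(W)\times T(W),\qquad G(W)=\{s:(0,s)\in\EE(W)\}.
\]
By compactness, the two projections of $\EE(W)$ are $\RR_{\partial f}(W)$ and $\RR_f(W)$.

\begin{lem}\label{key}
\begin{itemize}
\item[(a)] If $(h,u)\in\EE(W)$ and $s\in G(W)$, then $(h,u+s)\in\EE(W)$. In particular, $G$ is a subfunctor and $\RR_f+G=\RR_f$.
\item[(b)] If $(h,u),(h,u')\in\EE(W)$, then $u'-u\in G(W)$.
\item[(c)] For every $m$ there is $m'$ such that, for all $W$ and all $(h,u),(h',u')\in\EE(W)$ with $h-h'\in T'_{m'}(W)$, we have $u-u'\in G(W)+T_m(W)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Choose $y_i:W\to V$ with $y_i^*(\partial f,f)\to(0,s)$. Fix $x:W\to V$ and expand $(x+y_i)^*(\partial f,f)$ by multilinearity. Each term that involves both $y_i$ and a fixed vector of $V$ is a fixed finite linear combination of entries of $y_i^*\partial f$, so it tends to $0$. The limit is therefore $x^*(\partial f,f)+(0,s)$, and the first claim follows by taking closures. Thus $G(W)$ is a closed subsemigroup of a compact group, and so it is a subgroup.

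(b) The entries of the pull-back of $f$ along $(\id,x):V\oplus W\to V$ are those of $f$, of $x^*\partial f$ and of $x^*f$. This identifies $\EE(W)$ with the closure in $T(V\oplus W)$ of the set of these pull-backs.

Let $y\in\Hom(W,V)$ act on $T(V\oplus W)$ by pull-back along $(v,w)\mapsto(v+yw,w)$. This replaces $x$ by $x+y$, so $\EE(W)$ is the orbit closure of the point corresponding to $(0,0)$.

The action is by group automorphisms, and it is distal. Indeed, given a non-zero element of $T(V\oplus W)$, take a non-zero entry with as many arguments in $V$ as possible. No $y$ changes this entry, so the orbit stays away from $0$.

By Theorem \ref{ellis}, there are $y_i$ with $y_i\cdot(h,u)\to(0,0)$. The difference of $(h,u')$ and $(h,u)$ is pulled back from $W$, so it is fixed by the action. Hence $y_i\cdot(h,u')\to(0,u'-u)$, and this point lies in $\EE(W)$.

(c) For $W=\O^d$ this follows from (b) and compactness, because $G(\O^d)+T_m(\O^d)$ is an open subgroup. The general case follows by locality of the subfunctor $G+T_m$.
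\end{proof}

\subsection{Proof of Proposition \ref{model}}
We use induction on $d$. For $d=0$ the list of orders is empty and there is nothing to prove. Let $\psi\in T'(L)$ be a model with $\RR_\psi=\RR_{\partial f}$. Then $(\psi,u)\in\EE(L)$ for some $u$. We first replace $u$ by a model.

\emph{Step 1: condition \textup{(M2)}.} Apply Lemma \ref{key}(c) to $(\psi,u)$ and $(\rho_r^*\psi,\rho_r^*u)$. We get $r_1<r_2<\cdots$ such that $u-\rho_r^*u\in G(L)+T_m(L)$ for all $r\ge r_m$. Hence
\[
\rho_{r_{m+1}}^*u-\rho_{r_m}^*u\equiv\eta_m\bmod G(L)\qquad\text{for some }\eta_m\in T_m(L).
\]
Applying $\rho_{r_{m+1}}^*$, we may assume that $\eta_m$ involves only colours up to $r_{m+1}$. Put $u_1=\rho_{r_1}^*u+\sum_m\eta_m$. The partial sums are congruent to $\rho_{r_{m+1}}^*u$ modulo the closed group $G(L)$, so $u_1-u\in G(L)$. Therefore
\begin{equation}\label{lift}
(\psi,u_1)\in\EE(L),\qquad u_1-\rho_{r_m}^*u_1\in T_m(L)\quad\text{for all }m.
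\end{equation}

\emph{Step 2: condition \textup{(M1)}.} A strictly increasing map $\iota:\N\to\N$ acts on $L$ through the times. It fixes $\psi$ and commutes with every $\rho_r$. So the compact set of solutions of \eqref{lift} is stable under $\iota^*$.

Fix $m$. To each set of $d$ times attach the restriction of $u_1$, modulo $T_m$, to these times and to the colours up to $r_m$. There are finitely many possible values. By Ramsey's theorem there is an infinite set of times on which the value is constant; let $\iota_m$ enumerate it. Then $\iota_m^*u_1$ satisfies (M1) modulo $T_m$. Any limit point $\phi_0$ of these elements satisfies (M1) and \eqref{lift}. Thus $\phi_0$ is a model with $(\psi,\phi_0)\in\EE(L)$.

\emph{Step 3: symmetry.} This step is used only if $p>d$, when we may assume that $\psi$ is symmetric. For each permutation $\sigma$ of the first $d$ times, $(\psi,\sigma^*\phi_0)\in\EE(L)$, so $\sigma^*\phi_0-\phi_0\in G(L)$ by Lemma \ref{key}(b). As a closed subgroup of an abelian pro-$p$ group, $G(L)$ is a $\Z_p$-module. Hence
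\[
\frac1{d!}\sum_\sigma\sigma^*\phi_0-\phi_0\in G(L).
\]
Let $\phi_1$ be the symmetric model obtained by averaging the coefficients of $\phi_0$ over all types $\pi$ with the same fibres. On the first $d$ times it agrees with $\frac1{d!}\sum_\sigma\sigma^*\phi_0$. By (M1) and locality, $\phi_1-\phi_0\in G(L)$. By Lemma \ref{key}(a), we may replace $\phi_0$ by $\phi_1$.

\emph{Step 4: a model for $G$.} Choose a sequence $s_i\to0$ that topologically generates $G(\O^d)$. For instance, list representatives of the finite quotients $(G\cap T_m)/(G\cap T_{m+1})$ at $\O^d$, for $m\ge0$. Write $L$ as a direct sum of blocks $\O^d$ indexed by $(t,i)$, each made of $d$ consecutive colours at time $t$. Let $\gamma$ be the direct sum which equals $s_i$ on the block $(t,i)$.

Then $\gamma$ is a symmetric model and $\gamma\in G(L)$, so $\RR_\gamma\subset G$. Using different times, we see that $\RR_\gamma(W)$ contains every finite sum of pull-backs of the $s_i$. The closure of these sums is a group, and it equals $G(W)$ by \eqref{local}. Thus $\RR_\gamma=G$.

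\emph{Step 5: conclusion.} Let $\phi=\phi_0\oplus\gamma$, with the summands placed on the odd and the even colours. This is a model, symmetric if $\phi_0$ is, and
\[
\RR_\phi=\RR_{\phi_0}+G\subset\RR_f.
\]
Conversely, let $v\in\RR_f(W)$ and choose $h$ with $(h,v)\in\EE(W)$. Since $h\in\RR_\psi(W)$, we can write $h=\lim x_i^*\psi$. Along a subsequence, $x_i^*\phi_0$ converges to some $v'\in\RR_{\phi_0}(W)$. Then $(h,v')\in\EE(W)$, and Lemma \ref{key}(b) gives $v\in v'+G(W)$. Hence $\RR_\phi=\RR_f$. \qed

\subsection{Proof of Theorem \ref{thmB}}
The laws in (i) are ergodic by Proposition \ref{modellaw}. Conversely, every ergodic measure is some $\mu_f$, and after rescaling $f$ is integral. Proposition \ref{model} and Lemma \ref{sample} give $\mu_f=\mu_{\phi_c}$ for some $c$. This proves (i).

The law of a tuple of Haar series is invariant, dissociated and compactly supported, so it is ergodic by Lemma \ref{erg}. For the converse, let $p>d$ and take $\phi_c$ symmetric. Then $c_{(\pi,\mathbf a)}$ depends on $\pi$ only through its partition into fibres.

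Regard $X_t=(X_t^{(a)})_a$ as a single Haar vector in $\O^{\N\times\N}$, and put $\Pi_j^{(n)}=\sum_{t\le n}X_t^{\otimes j}$. By M\"obius inversion on set partitions, $\sum_wc_wS_w^{(n)}$ is a series in permuted tensor products of the colour components of $\Pi_1^{(n)},\dots,\Pi_d^{(n)}$. Its coefficients do not depend on $n$ and tend to $0$.

As in Proposition \ref{walk}, the law of $(\Pi_1^{(n)},\dots,\Pi_d^{(n)})$ tends to the Haar measure on the closed group generated by the points $(x,x^{\otimes2},\dots,x^{\otimes d})$. A $j$-fold difference of this map at $0$ vanishes in orders below $j$, and in order $j$ it equals $\sum_\sigma x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(j)}$. Since $j!$ is a unit, these sums topologically generate all integral symmetric tensors of order $j$. By descending induction on $j$, the group is the full product of the groups of integral symmetric tensors of orders $1,\dots,d$.

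Symmetrization maps the integral tensors onto the symmetric ones, so it carries Haar measure to Haar measure. The limit is therefore the law of the symmetrizations of independent Haar tensors on the index set $\N\times\N$. The colour components of these tensors are independent Haar tensors on $\N$. Substituting them gives a tuple of Haar series with law $\mu_{\phi_c}$. \qed

\section{The case of symmetric matrices}\label{s7}

We identify symmetric matrices with symmetric bilinear forms, so that $x^*B=x^\top Bx$. The groups $\Ev$ form a subfunctor.

The measure $\nu_{k,B}$ is invariant, dissociated and compactly supported. By Lemma \ref{erg} it is ergodic. The set of $r$-corners of its support is
\begin{equation}\label{supp}
\RR_B(\O^r)+\varpi^{-k}\Ev.
\end{equation}
By Theorem \ref{thmA} and Lemma \ref{sample}, it remains to show that every $\RR_f$ has this form, and to decide when two such families coincide.

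\subsection{Completeness}

\begin{lem}\label{infrank}
Let $f$ be an integral symmetric form on $V$ whose reduction modulo $\varpi$ has infinite rank. Then $\RR_f=\RR_D+\Ev$ for some integral symmetric matrix $D$ of size at most two.
\end{lem}

\begin{proof}
The submodule $V_i=\{v:f(e_j,v)=0\text{ for }j\le i\}$ is a direct summand of corank at most $i$. So $f$ is non-zero modulo $\varpi$ on $V_i$, and there is $y_i:\O^2\to V_i$ such that $y_i^*f$ has off-diagonal entry $1$. Since $y_i^*\partial f\to0$, any limit point of $y_i^*f$ lies in $G(\O^2)$. Subtracting its pull-backs by the two coordinate projections, we find that $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in G(\O^2)$. The pull-backs of this matrix generate $\Ev$. Hence $\RR_f=\RR_f+\Ev$ by Lemma \ref{key}(a).

Every element of $\O$ is congruent to some $\alpha^2+\varpi\beta^2$ modulo $2\O$. This is trivial for odd $p$. For $p=2$, expand the element in powers of $\varpi$ with digits that are squares, and use that squaring is additive modulo $2\O$.

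Applying this to the diagonal entries of $f$, we get a linear map $\lambda:V\to\O^2$ with $f-\lambda^*\mathrm{diag}(1,\varpi)\in\Ev$. Let $D$ be the restriction of $\mathrm{diag}(1,\varpi)$ to the image of $\lambda$. This image is free, so $\lambda$ has a section on it. Therefore $\RR_f+\Ev=\RR_D+\Ev$.
\end{proof}

We now use the classical Jordan splitting \cite{OM}. Let $f\ne0$ be bounded and symmetric, and write $f=\varpi^{-k}f'$ with $\|f'\|=1$. Either $f'$ has a unit diagonal entry, or it has a principal $2\times2$ submatrix with unit determinant. The span $U$ of the corresponding basis vectors satisfies $V=U\oplus U^\perp$, and $U^\perp$ is free. If $f'$ has finite rank modulo $\varpi$, then splitting off $U$ lowers this rank, so finitely many such steps lower the norm.

Keep splitting off blocks as long as the normalized remainder has finite rank modulo $\varpi$. There are two outcomes.

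\emph{The remainders vanish or tend to $0$ in norm.} Let $B$ be the direct sum of all the blocks. Then $\RR_f$ and $\RR_B$ agree modulo every power of $\varpi$, so they are equal. Thus $\mu_f=\nu_{-\infty,B}$.

\emph{The process stops at $f=B_0\oplus\varpi^{-k}f'$}, where $B_0$ is a finite sum of blocks and $f'$ is integral of infinite rank modulo $\varpi$. Lemma \ref{infrank} gives $\mu_f=\nu_{k,B}$ with $B=B_0\oplus\varpi^{-k}D$.

This proves the first assertion of Theorem \ref{thmC}.

\subsection{Uniqueness}
The next lemma is a version of Fitting's lemma.

\begin{lem}\label{fitting}
Let $H$ be a closed group of $F$-valued $j$-linear forms on $\O^r$, stable under pull-back by $\Mat(r,\O)$. Suppose that $B'\equiv x^*B$ and $B\equiv y^*B'$ modulo $H$, with $x,y\in\Mat(r,\O)$. Then $B'\equiv g^*B$ modulo $H$ for some $g\in\GL(r,\O)$.
\end{lem}

\begin{proof}
The limits $e=\lim(xy)^{n!}$ and $e'=\lim(yx)^{n!}$ exist and are idempotent, as one sees modulo each power of $\varpi$. They satisfy $ex=xe'$, $ye=e'y$, $B\equiv e^*B$ and $B'\equiv e'^*B'$.

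The map $xy$ is invertible on $\mathrm{im}\,e$, and $yx$ is invertible on $\mathrm{im}\,e'$. So $x$ maps $\mathrm{im}\,e'$ isomorphically onto $\mathrm{im}\,e$, and the two kernels are free of equal rank. Let $g$ equal $x$ on $\mathrm{im}\,e'$ and any isomorphism $\ker e'\to\ker e$ on $\ker e'$. Then $eg=xe'$, and
\[
g^*B\equiv(eg)^*B=(xe')^*B\equiv e'^*B'\equiv B'.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmC}]
The stated conditions imply equality of the sets \eqref{supp}, and hence of the measures. Conversely, assume $\nu_{k,B}=\nu_{k',B'}$.

Suppose that $k<k'$. Modulo $\varpi^{1-k'}$, the matrix $B$ is supported in a corner of some size $r_0$, and $\varpi^{-k}\Ev$ vanishes. So for $r>r_0$, every matrix in \eqref{supp} annihilates some primitive vector modulo $\varpi^{1-k'}$. For even $r$, however, the corresponding set for $(k',B')$ contains $\varpi^{-k'}$ times a direct sum of blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which annihilates no such vector. This is a contradiction, and by symmetry $k=k'$.

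If $k\in\Z$, choose $r$ so that both $B$ and $B'$ are supported in the $r$-corner. By \eqref{supp}, each is a pull-back of the other modulo $\varpi^{-k}\Ev$, and Lemma \ref{fitting} applies.

If $k=-\infty$, fix $m$ and choose $r$ so that all entries of $B$ and $B'$ outside the $r$-corner lie in $\varpi^m\O$. Lemma \ref{fitting} with $H=\varpi^m\Sym(r,\O)$ gives $g$ with $\|g^\top Bg-B'\|\le|\varpi|^m$.
\end{proof}

\end{document}
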